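\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Cl}{Cl}

\newcommand{\Esix}[6]{%
\begin{tikzpicture}[scale=0.8,baseline=0pt]
\draw (1,0)--(5,0) (3,0)--(3,0.9);
\foreach \i in {1,...,5} \fill (\i,0) circle (2.5pt);
\fill (3,0.9) circle (2.5pt);
\node[below] at (1,-0.05) {\scriptsize #1};
\node[below] at (2,-0.05) {\scriptsize #2};
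\node[below] at (3,-0.05) {\scriptsize #3};
\node[below] at (4,-0.05) {\scriptsize #4};
\node[below] at (5,-0.05) {\scriptsize #5};
\node[right] at (3.05,0.9) {\scriptsize #6};
\end{tikzpicture}}

\title[Obstructions to Terminal Extractions]{Obstructions to Terminal
Extractions from \\ Singular Curves in Smooth $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a non-lci curve singularity in a smooth $3$-fold and let $S$ be
the general surface containing it. Ducat proved by serial unprojection that
$\Gamma$ has no terminal extraction when $S$ is of type $D_{2k}$ or $E_7$, and
that only two numerical types of curve can have one when $S$ is of type $E_6$.
This paper gives a short proof that does not construct the extraction. In each
excluded case, one auxiliary function shows that the blowup with weights
$(1,1,1)$ or $(2,1,1)$ would give a divisor of discrepancy at most zero.
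\end{abstract}

\maketitle
\setcounter{secnumdepth}{2}
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Divisorial contractions $Y\to X$ of terminal $3$-folds that take a surface to a
curve $\Gamma$ were described by Mori \cite{mori} for $Y$ smooth and by Cutkosky
\cite{cut} for $Y$ Gorenstein. For smooth $\Gamma$ they have been studied by
Tziolas \cite{tz} and by Chen, Chen and Chen \cite{ccc}. The case of a singular
curve in a smooth $3$-fold is the subject of Ducat's work
\cite{duc1,thesis,duc2}.

The purpose of this paper is to give a simpler proof of the main theorem of
\cite{duc1}:

\begin{thm}[Ducat]\label{main}
Let $P\in\Gamma$ be a curve germ in a smooth $3$-fold $X$ which is not a local
complete intersection, and assume that the general hypersurface $S$ containing
$\Gamma$ is Du Val at $P$.
\begin{enumerate}
\item If $S$ has type $D_{2k}$ or $E_7$, there is no terminal extraction from
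$\Gamma$.
\item If $S$ has type $E_6$ and there is a terminal extraction from $\Gamma$,
then on the minimal resolution of $S$ the nonzero intersection numbers of the
birational transform of $\Gamma$ with the exceptional curves are, up to the
symmetry of the diagram,
\begin{center}
\Esix{}{}{$1$}{}{$2$}{} \qquad or \qquad \Esix{}{}{$1$}{$1$}{}{}
\end{center}
\end{enumerate}
\end{thm}

The proof in \cite{duc1} starts from a table of matrix factorisations. It builds
the only possible extraction $Y$ by up to three Kustin--Miller unprojections,
ending with as many as fourteen equations in codimension $5$, and then examines
the singularities of $Y$.

Here $Y$ is never computed. To prove that $Y$ is not terminal it is enough to
bound from below the order at $P$ of the functions in the symbolic powers of the
ideal of $\Gamma$. Proposition \ref{crit} obtains such a bound from the equation
of $S$ and one further function. For $D_{2k}$ and $E_7$ this function is given by
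a single formula, and the types enter only through the fact that $2\Gamma$ is
Cartier on $S$ and the tangent cone of $S$ is a double plane. For $E_6$ it comes
from two divisions by a coordinate, or from a complete intersection contained in
$\Gamma$. The two diagrams are then forced by the nonnegativity of intersection
numbers. Neither unprojection theory nor the classification of terminal
singularities is needed. The explicit models of $Y$ in \cite[Theorem 4.1]{duc1}
are additional information, which this method does not provide.

No result of \cite{duc1} is assumed, but several ideas come from there. Lemma
\ref{jets} is the analysis of quadratic and cubic terms in \cite[\S4]{duc1}. The
functions $\zeta$ and $\theta$ of \eqref{zeta1}, \eqref{zeta2} and \eqref{theta}
are counterparts of Ducat's unprojection variables of degrees $2$ and $3$. The
relation between extractions and symbolic powers is in \cite[\S1]{tz}. The idea
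of controlling all the symbolic powers by two elements is the one behind Huneke's
criterion for finite generation \cite{hun}.

\section{Preliminaries}

We work with complex analytic germs at $P$, so that $\sO=\sO_{X,P}=\CC\{x,y,z\}$,
with maximal ideal $\fm$. The curve $\Gamma$ is reduced and may have several
branches. Its ideal is $I=I_\Gamma$. The symbolic power $I^{[n]}$ consists of the
functions vanishing to order at least $n$ along $\Gamma\setminus P$. In
particular, if $yF\in I^{[n]}$ and $y$ vanishes on no branch of $\Gamma$, then
$F\in I^{[n]}$.

\subsection{Du Val singularities}\label{duval}\

Let $S=V(f)\subset X$ be Du Val. Let $\mu\colon\widetilde S\to S$ be its minimal
resolution, with exceptional curves $C_i$ and fundamental cycle $\Sigma$. Write
$\widetilde D$ for the birational transform of a divisor $D$ on $S$, and $\dv_S F$
for the divisor of $F|_S$. We use the following classical facts.

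\begin{enumerate}
\item[(a)] We have $\fm\sO_{\widetilde S}=\sO_{\widetilde S}(-\Sigma)$ and
$\mu_*\sO_{\widetilde S}(-n\Sigma)=\fm^n\sO_S$ for $n\geq1$ \cite{art}. Hence
$\mult_PD=\widetilde D\cdot\Sigma$ for every effective divisor $D$.

\item[(b)] A divisor on $\widetilde S$ having degree zero on every $C_i$ is
principal, and $\Cl S$ is the weight lattice of the Dynkin diagram modulo its
root lattice \cite{bri,lip}. This group is $(\ZZ/2)^2$, $\ZZ/3$, $\ZZ/2$ for
$D_{2k}$, $E_6$, $E_7$ respectively. Its nonzero elements correspond bijectively
to the $C_i$ with coefficient $1$ in $\Sigma$ \cite[VI, \S2]{bou}. Each is
represented by the image of a disc transverse to that $C_i$, which is a smooth
curve by (a).

\item[(c)] In types $D$ and $E$ the quadratic part of $f$ is a nonzero square,
say $x^2$. In type $E$ the cubic part of $f|_{x=0}$ is then a nonzero cube
\cite[I.2.4]{gls}.
\end{enumerate}

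\subsection{Terminal extractions}\

A \emph{terminal extraction} from $\Gamma$ is a divisorial contraction
$\sigma\colon Y\to X$, with $Y$ terminal and $-K_Y$ relatively ample, whose
exceptional locus is a divisor $E$ mapping onto $\Gamma$. Over the analytic germ
$E$ may be reducible, but each component dominates a branch of $\Gamma$. So
$\sigma^{-1}(P)$ contains no divisor.

Terminal $3$-fold singularities are isolated, so over $X\setminus P$ the map
$\sigma$ is the blowup of $\Gamma$, by Mori's description of the smooth case
\cite{mori}. Therefore $K_Y=\sigma^*K_X+E$, the divisor $-E$ is $\QQ$-Cartier and
relatively ample, and $\sigma_*\sO_Y(-nE)\subseteq I^{[n]}$.

\subsection{A criterion for non-existence}\

\begin{prop}\label{crit}
Let $S=V(f)$ be a Du Val surface containing $\Gamma$. Let $v$ be the weighted
order in which $x,y,z$ have weights $s-1,1,1$, for an integer $s\geq2$. Suppose
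that there are a nonempty union $\Gamma'$ of branches of $\Gamma$, an integer
$r\geq1$ and a function $\theta\in I_{\Gamma'}^{[r]}$ such that
\[ \dv_S\theta=r\Gamma',\qquad v(f)\geq s,\qquad v(\theta)\geq rs. \]
Then there is no terminal extraction from $\Gamma$.
\end{prop}

\begin{proof}
Let $F\in I^{[n]}$. We claim that, near $P$,
\begin{equation}\label{bound}
|F|^r\leq \mathrm{const}\cdot\big(|f|^r+|\theta|\big)^n .
\end{equation}
Such a bound holds locally on $X\setminus P$. This is clear away from
$V(f,\theta)=\Gamma'$. At a point of $\Gamma'\setminus P$ the curve is defined by
two local coordinates $f,u$, and $\theta=\sum_{i=0}^r a_if^iu^{r-i}$. The
coefficient $a_0$ is a unit because $\dv_S\theta=r\Gamma'$. Hence
$|u|^r\leq\mathrm{const}\cdot(|f|^r+|\theta|)$, and the bound follows from
$F\in(f,u)^n$.

Let $W\to X$ be the normalised blowup of the ideal $(f^r,\theta)$, and let $j$ be
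a local generator of this ideal on $W$. Off the fibre over $P$, the function
$F^r/j^n$ is locally bounded, and so holomorphic. That fibre has dimension at most
$1$, since $W$ is finite over a subvariety of $X\times\PP^1$. By normality
$F^r/j^n$ is holomorphic along the fibre too. As the fibre is compact,
\eqref{bound} follows. Restricting it to an arc
$t\mapsto(x_0t^{s-1},y_0t,z_0t)$ with general $x_0,y_0,z_0$ gives
\[ v(F)\geq ns\qquad\text{for all }F\in I^{[n]}. \]

Now let $\sigma\colon Y\to X$ be a terminal extraction. The valuation $v$ is the
order of vanishing along the exceptional divisor $G$ of the weighted blowup of
$P$, whose discrepancy is $a(G,X)=s$. Choose $n\geq1$ such that $\sO_Y(-nE)$ is
invertible and generated by its sections. These sections lie in $I^{[n]}$, so
$v(E)\geq s$ and
\[ a(G,Y)=a(G,X)-v(E)\leq0. \]
The centre of $G$ lies in $\sigma^{-1}(P)$, so $G$ is exceptional over $Y$. This
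contradicts the assumption that $Y$ is terminal.
\end{proof}

\section{Curves in a General Du Val Section}

Let $L\subset I$ be any finite dimensional vector space generating $I$. A
\emph{general section} is a surface $S=V(f)$ with $f$ in a dense Zariski open
subset of $L$ on which the Du Val type is constant. Thus, for $\xi\in L$ and small
$t$, the function $f+t\xi$ also defines a general section.

\subsection{Terms of low order}\

\begin{lem}\label{jets}
Let $S=V(f)$ be a general section of type $D$ or $E$, in coordinates for which
$f$ has quadratic part $x^2$.
\begin{enumerate}
\item We have $I\subset(x^2)+\fm^3$.
\item If $f=x(x+z^2)-y^3$ and $x,y,z$ are given weights $6,4,3$, then every
element of $I$ has weighted order at least $12$.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to consider $\xi\in L$. The Veronese varieties of squares and of
cubes contain no lines. So if $A\neq0$ and $B$ are forms such that $A+tB$ is the
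square (or the cube) of a linear form for all small $t$, then $B\in\CC A$.

By \S\ref{duval}(c) applied to $f+t\xi$, the function $\xi$ lies in $\fm^2$ and
its quadratic part lies in $\CC x^2$. This is (1). In case (2) the same argument
shows that the cubic part of $\xi|_{x=0}$ lies in $\CC y^3$. Hence
$\xi\in(x^2,y^3)+x\fm^2+\fm^4$, and all monomials in this ideal have weight at
least $12$.
\end{proof}

\subsection{A smooth residual curve}\

Since $\Gamma$ is not a local complete intersection, its class in $\Cl S$ is
nonzero.

\begin{lem}\label{link}
For general $\xi\in L$ we have $\dv_S\xi=\Gamma+\Delta$, where $\Delta$ is a
smooth curve that is not a branch of $\Gamma$.
\end{lem}

\begin{proof}
By \S\ref{duval}(b) there is $\xi_0\in I$ with $\dv_S\xi_0=\Gamma+\Delta_0$ and
$\Delta_0$ smooth. Since $L$ generates $I$, a general $\xi\in L$ vanishes simply
on $S$ along each branch of $\Gamma$, and $\ord_{C_i}\xi\leq\ord_{C_i}\xi_0$ for
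all $i$. By \S\ref{duval}(a),
\[ \mult_P(\dv_S\xi)=\sum_i(-\Sigma\cdot C_i)\ord_{C_i}\xi, \]
and likewise for $\xi_0$. As $-\Sigma\cdot C_i\geq0$, we get
$\mult_P\Delta\leq\mult_P\Delta_0=1$. Finally $\Delta\neq0$, because $\Gamma$ is
not Cartier on $S$.
\end{proof}

\section{Obstructions to Terminal Extractions: Types $D$ \& $E$}

\subsection{The $D_{2k}$ and $E_7$ cases}\label{two}\

Take $\xi$ and $\Delta$ as in Lemma \ref{link}, and replace $f$ by $f+t\xi$ for a
general small $t$. The ideal $(f,\xi)$ does not change, so we still have
$\dv_S\xi=\Gamma+\Delta$. In addition, the gradient vectors restricted to
$\Delta$ now satisfy
\begin{equation}\label{grad}
\ord_P(\nabla f|_\Delta)\leq\ord_P(\nabla\xi|_\Delta).
\end{equation}

The group $\Cl S$ is killed by $2$, so $2\Delta=\dv_Sy$ for some $y\in\fm$. This
divisor has multiplicity $2$ and $f\in\fm^2$, so $y\notin\fm^2$. On the smooth
surface $V(y)$ the function $f$ cuts out $2\Delta$, so it is the square of a
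coordinate $x$. The quadratic part of $f$ is a square, necessarily of the form
$(x+\lambda y)^2$. Taking $x+\lambda y$ as the new $x$ gives
\[ f=x^2-yq,\qquad q\in\fm^2,\qquad\Delta=V(x,y). \]

Write $\xi=gx+hy$. Along $\Delta$ we have $\nabla f=(0,-q,0)$ and
$\nabla\xi=(g,h,0)$, so \eqref{grad} says that $g,h\in(x,y,q)$. After subtracting
a multiple of $f$ from $\xi$, we may therefore write
\[ \xi=axq+byq+cxy+dy^2,\qquad a,b,c,d\in\sO. \]
Put $\xi'=aq^2+bxq+cyq+dxy$. Then $y\xi'=x\xi$ on $S$, and $y$ vanishes on no
branch of $\Gamma$, so $\xi'\in I$. Neither $\xi$ nor $\xi'$ contains the monomial
$x^2$, so $\xi,\xi'\in\fm^3$ by Lemma \ref{jets}(1).

Modulo $y$ we have $f\equiv x^2$, $\xi\equiv axq$ and $a\xi'-b\xi\equiv a^2q^2$.
Hence
\begin{equation}\label{zeta1}
\zeta=\frac{\xi^2-f\,(a\xi'-b\xi)}{y}
\end{equation}
is holomorphic. The numerator lies in $I^2\cap\fm^5$, so
$\zeta\in I^{[2]}\cap\fm^4$. On $S$ we have $\zeta=\xi^2/y$, so
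$\dv_S\zeta=2\Gamma$. Proposition \ref{crit}, applied to $\zeta$ with
$\Gamma'=\Gamma$ and $r=s=2$, proves Theorem \ref{main}(1). \qed

\begin{rmk}
The argument applies whenever the general section has type $D$ or $E$ and
$2\Gamma$ is Cartier on it. Type $E_8$ does not occur for a non-lci curve, since
$S$ is then factorial. For an lci curve whose general section has type $E_8$ we
have $I=(f,\theta)\subset\fm^2$, and Proposition \ref{crit} with $r=1$, $s=2$
excludes a terminal extraction.
\end{rmk}

\subsection{The $E_6$ case}\

Choose coordinates such that
\[ f=xw-y^3,\qquad\text{where }w=x+z^2, \]
and put $\fn=(x,y,w)=(x,y,z^2)\supset\fm^2$.

We may assume that $y$ vanishes on no branch of $\Gamma$. Indeed, the vector field
$3y^2\partial_x+(x+w)\partial_y$ vanishes at $P$ and kills $f$. It is tangent to
neither branch of $S\cap V(y)$, since $V(f,y,x+w)=\{P\}$. So it suffices to change
coordinates by its flow for a general small time.

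The smooth curves $\Delta=V(x,y)$ and $\Delta'=V(w,y)$ satisfy
\begin{equation}\label{divs}
\dv_Sx=3\Delta,\qquad \dv_Sw=3\Delta',\qquad \dv_Sy=\Delta+\Delta'.
\end{equation}
A smooth curve through a singular point of a surface is not Cartier, so they
represent the two nonzero elements of $\Cl S=\ZZ/3$. The involution
$(x,y,z)\mapsto(-w,y,z)$ preserves $f$ and exchanges them. We may thus assume that
$\Gamma+\Delta=\dv_S\xi$ for some $\xi\in I\cap(x,y)$.

By Lemma \ref{jets}(2), $\xi=gx+hy$, where $g=g(x,z)$ has weighted order at least
$6$ and $h$ has weighted order at least $8$. It follows that $g\in(x,z^2)=(x,w)$
and $h\in(y^2)+\fm\cdot(x,w)$. After subtracting a multiple of $f$ to remove the
term in $xw$, we have
\begin{equation}\label{xi}
\xi=ax^2+by^3+cyw+dxy,\qquad a,b\in\sO,\quad c,d\in\fm.
\end{equation}

\subsubsection{The special cases}\

\begin{lem}\label{special}
There is no terminal extraction from $\Gamma$ if either
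\[ \textup{(i)}\ \ a\in\fm,\qquad\text{or}\qquad
   \textup{(ii)}\ \ b\in\fm\ \text{ and }\ c\in\fn. \]
\end{lem}

\begin{proof}
Put $\xi'=axy^2+by^2w+cw^2+dy^3$. Then $y\xi'=w\xi$ on $S$, so $\xi'\in I$. Modulo
$y^2$ we have
\[ f\equiv xw,\qquad \xi\equiv ax^2+y(cw+dx),\qquad \xi'\equiv cw^2. \]
Hence
\begin{equation}\label{zeta2}
\zeta=\frac{\xi\xi'-acf^2}{y}
\end{equation}
is holomorphic and lies in $I^{[2]}$. Modulo $y$ it equals $cw^2(cw+dx)$, so
\[ \xi\zeta\equiv f^2\,(ac\cdot cw+cd\cdot ax)\pmod y. \]

In both cases $ac$ and $cd$ lie in $\fn$. Write $ac\equiv\alpha x+\beta w$ and
$cd\equiv\gamma x+\delta w$ modulo $y$. In case (ii) we have $cd\in\fm\fn$, so we
can take $\delta\in\fm$. Then in both cases
\[ \rho=\gamma\xi+\beta\xi'+(\alpha c+\delta a)f \]
lies in $(\xi,\xi')+\fm f$, and $\rho\equiv ac\cdot cw+cd\cdot ax$ modulo $y$.
Hence
\begin{equation}\label{theta}
\theta=\frac{\xi\zeta-f^2\rho}{y}
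\end{equation}
is holomorphic and lies in $I^{[3]}$. On $S$ we have
$\theta=w\xi^3/y^3=\xi^3/x$, so $\dv_S\theta=3\Gamma$.

Take $s=2$ in case (i) and $s=3$ in case (ii), and let $v$ be the weighted order
with weights $s-1,1,1$. Then $v(w)=s-1$ and $v(f)=s$, and each of the four terms
of $\xi$ and of $\xi'$ has order at least $s+1$. So $v(\rho)\geq s+1$. Since
$c\in\fm$, formula \eqref{zeta2} gives $v(\zeta)\geq2s$, and then \eqref{theta}
gives $v(\theta)\geq3s$. Now apply Proposition \ref{crit} with $\Gamma'=\Gamma$
and $r=3$.
\end{proof}

\subsubsection{The general case}\

Suppose that a terminal extraction from $\Gamma$ exists. By Lemma \ref{special},
$a$ is a unit, and if $c\in\fn$ then $b$ is a unit.

The curves $\Delta$ and $\Delta'$ are smooth and have different classes, so by
\S\ref{duval}(a,b) their transforms meet opposite ends of the diagram. Number the
exceptional curves as
\begin{center}
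\Esix{$C_1$}{$C_2$}{$C_3$}{$C_4$}{$C_5$}{$C_6$}
\end{center}
with $\widetilde\Delta\cdot C_5=\widetilde\Delta'\cdot C_1=1$. A principal divisor
has degree zero on each $C_i$, so \eqref{divs} determines the orders of $x,y,w$
along the $C_i$. They are listed on the left below, together with the orders of
$\fm$, which are the coefficients of $\Sigma$. On the right are the resulting
orders for the terms of \eqref{xi}.
\[
\begin{array}{c|cccccc}
 & C_1&C_2&C_3&C_4&C_5&C_6\\ \hline
\fm & 1&2&3&2&1&2\\
x   & 2&4&6&5&4&3\\
y   & 2&3&4&3&2&2\\
w   & 4&5&6&4&2&3
\end{array}
\qquad\quad
\begin{array}{c|cccccc}
 & C_1&C_2&C_3&C_4&C_5&C_6\\ \hline
x^2      & 4&8&12&10&8&6\\
y^3      & 6&9&12&9&6&6\\
\fm\, yw & 7&10&13&9&5&7\\
\fm\, xy & 5&9&13&10&7&7
\end{array}
\]

Put $e_i=\ord_{C_i}\xi$ and $m_i=\widetilde\Gamma\cdot C_i\geq0$. Since $a$ is a
unit, the table gives $e_1=4$, $e_2=8$ and $e_3\geq12$. The divisor
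$\widetilde\Gamma+\widetilde\Delta+\sum e_iC_i$ is principal. Intersecting it with
$C_1$ and $C_2$ gives $m_1=0$ and $m_2=12-e_3$, so $e_3=12$ and $m_2=0$. The other
four curves give
\[ m_3=16-e_4-e_6,\qquad m_4=2e_4-e_5-12,\qquad m_5=2e_5-e_4-1,\qquad
   m_6=2e_6-12. \]

We claim that $e_4=9$. If $c\in\fn$, then $cyw$ has order at least $10$ along
$C_4$ and $b$ is a unit. So $by^3$ is the only term of order $9$, and the claim
holds. If $c\notin\fn$, then $\fm=\fn+(c)$, so $c$ has order $1$ along $C_5$.
Hence $e_5=5$, and $m_5\geq0$ gives $e_4\leq9$. The table gives $e_4\geq9$, so the
claim holds again.

Now $(m_4,m_5)=(6-e_5,\,2e_5-10)$ and $(m_3,m_6)=(7-e_6,\,2e_6-12)$. Since the
$m_i$ are nonnegative, each of these two pairs is $(1,0)$ or $(0,2)$.

It remains to exclude $(m_3,m_6)=(0,2)$. In that case let $\Gamma'$ be the union
of the branches of $\Gamma$ whose transforms meet $C_6$. The transform of a branch
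meets the exceptional locus in one point, and $\widetilde\Gamma$ misses $C_3$.
Thus $\widetilde\Gamma'$ has degree $2$ on $C_6$ and degree $0$ on the other
$C_i$. The cycle $\Sigma$ has degree $-1$ on $C_6$ and degree $0$ on the others.
By \S\ref{duval}(a,b), $\widetilde\Gamma'+2\Sigma$ is therefore the divisor of a
function $\theta\in\fm^2$, and $\dv_S\theta=\Gamma'$. Proposition \ref{crit} with
$r=1$ and $s=2$ contradicts the existence of a terminal extraction.

Hence $(m_1,\dots,m_6)$ is $(0,0,1,0,2,0)$ or $(0,0,1,1,0,0)$. This proves Theorem
\ref{main}(2). \qed

\end{document}
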